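\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\tP{\widetilde{\mathbb P}}
\newcommand\tE{\widetilde{\mathbb E}}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title{On the upper tail of the range of a planar random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the logarithmic asymptotics, including the constant, of the probability that a planar random walk visits unusually many sites, or has unusually few self-intersections. One formula covers all deviations between the scale of the fluctuations and the linear scale. This closes the gap between the upper and lower bounds of Bass, Chen and Rosen.
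\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(S_n)_{n\ge0}$ be a random walk on $\Z^2$ with $S_0=0$. We assume that the steps are symmetric, have a finite covariance matrix $\Gamma$, and generate $\Z^2$. The range and the number of self-intersections are
\[
R_n:=\#\{S_1,\dots,S_n\},\qquad B_n:=\#\{(j,k):1\le j<k\le n,\ S_j=S_k\}.
\]
Put $G_n:=\sum_{k=0}^n\P(S_k=0)$ and $\kappa:=2\pi\sqrt{\det\Gamma}$, so that $G_n\sim\kappa^{-1}\ln n$.

It is classical that $\E R_n\sim n/G_n$ and $\E B_n\sim nG_n$. The fluctuations were found by Le~Gall \cite{LeGall} and Rosen \cite{Rosen} (see also \cite[Chapter 5]{Chen}):
\begin{equation}\label{clt}
\frac{\kappa G_n^2}{n}(R_n-\E R_n)\dto Y,\qquad -\frac{\kappa}{n}(B_n-\E B_n)\dto Y.
\end{equation}
Here $Y$ is $-2\pi$ times the centred self-intersection local time, on $\{0\le s<t\le1\}$, of standard planar Brownian motion. Cutting the Brownian path at a time $u\in(0,1)$ gives
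\begin{equation}\label{recY}
Y=uY'+(1-u)Y''-u\ln u-(1-u)\ln(1-u)-A,
\end{equation}
where $Y'$ and $Y''$ are independent copies of $Y$, and $A\ge0$ measures the intersections between the two parts. The right tail of $Y$ is doubly exponential: Bass and Chen \cite{BC} proved that there is a constant $L\in(0,\infty)$ with
\begin{equation}\label{bc}
\ln\P(Y\ge y)\sim-Le^{y},\qquad y\to\infty.
\end{equation}

Our subject is the corresponding tail for the random walk. Bass, Chen and Rosen \cite{BCR} considered sequences $b_n\to\infty$ with $\ln b_n=o(\sqrt{\ln n})$, and showed that
\begin{equation}\label{bcr}
\frac1{b_n}\ln\P\Bigl(R_n-\E R_n\ge\frac{n}{G_n^2}\bigl(G_n-G_{\floor{n/b_n}}\bigr)\Bigr)
\end{equation}
is eventually between two negative constants. They obtained bounds of the same kind for the lower tail of $B_n$ in \cite{BCR2}. For the opposite tails they found exact constants, but for these two the existence of a limit was left open. On the linear scale, Hamana and Kesten \cite{HK} proved the existence of
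\begin{equation}\label{hk}
I(\theta):=-\lim_{n\to\infty}\frac1n\ln\P(R_n\ge\theta n);
\end{equation}
see also Hamana \cite{Hamana} for the associated generating function.

As far as we know, the constant has not been determined in any regime between \eqref{clt} and \eqref{hk}. We determine it in all of them.

\begin{theorem}\label{T1}
Let $L$ be as in \eqref{bc}.

\textup{(i)} If $m\to\infty$ and $n/m\to\infty$, then
\begin{align}
\ln\P\bigl(R_n\ge n/G_m\bigr)&\sim-\frac Le\cdot\frac nm,\label{mainR}\\
\ln\P\bigl(B_n\le(G_m-1)n\bigr)&\sim-\frac Le\cdot\frac nm.\label{mainB}
\end{align}
Both relations remain true if $G_m$ is replaced by $G_m+o(1)$.

\textup{(ii)} If $b_n\to\infty$ and $\ln b_n=o(\sqrt{\ln n})$, then \eqref{bcr} converges to $-L$.
\end{theorem}

For simple random walk, $\kappa=\pi$ and
\begin{equation}\label{watson}
\pi G_m=\ln(8m)+\gamma+o(1),
\end{equation}
where $\gamma$ is Euler's constant \cite{Watson}. The results can then be written more explicitly.

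\begin{corollary}\label{C1}
Consider simple random walk, and let $c_*:=8e^{\gamma-1}L$.

\textup{(i)} If $\theta\to0$ and $ne^{-\pi/\theta}\to\infty$, then $\ln\P(R_n\ge\theta n)\sim-c_*ne^{-\pi/\theta}$. In particular, for every fixed $x>1$,
\[
\ln\P\bigl(R_n\ge x\pi n/\ln n\bigr)\sim-c_*n^{1-1/x}.
\]

\textup{(ii)} The rate function \eqref{hk} satisfies $I(\theta)\sim c_*e^{-\pi/\theta}$ as $\theta\downarrow0$.

\textup{(iii)} The free energy of the weakly self-avoiding walk satisfies, as $\beta\downarrow0$,
\[
f(\beta):=\lim_{n\to\infty}\frac1n\ln\E e^{-\beta B_n}
=-\frac\beta\pi\Bigl(\ln\frac{8\pi L}{\beta}+\gamma-\pi\Bigr)+o(\beta).
\]

\textup{(iv)} Almost surely,
\[
\limsup_{n\to\infty}\Bigl(\frac{\ln^2n}{\pi n}(R_n-\E R_n)-\ln\ln\ln n\Bigr)=-\ln L.
\]
\end{corollary}

Part (iv) adds the second term to the law of the iterated logarithm in \cite{BCR}. Part (iii) is a planar analogue of the one-dimensional weak interaction limit of van der Hofstad, den Hollander and K\"onig \cite{HHK}.

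Section~\ref{Sexp} gives a first estimate of the moment generating function. Matching lower and upper bounds for it are proved in Sections~\ref{Slower} and~\ref{Supper}, and the tails are deduced in Section~\ref{Stails}.

\begin{remark}
The identity \eqref{recY} contains the same entropy term as the identity for the limiting Quicksort distribution, and our argument has parallels with the one used for the left tail of that distribution by Janson \cite{Janson}. The generating function is bounded by examining the first point where a trial bound fails. The entropy term produces an exponent $t\ln t+at$. The lower bound comes from forcing a favourable event at every place where the recursion is cut.

Arguments of this form give the order $n/m$, for which we claim no novelty. The new point is Lemma~\ref{Llower}, which cuts the walk rarely enough that the constant is not lost. The separation of two paths by a random translation is an idea from \cite{HK}. Subadditivity was used for upper bounds in \cite{BC,BCR2,BCR}.
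\end{remark}

\begin{remark}
We do not find a closed form for $L$. We show that $L=e^{-a-1}$, where
\begin{equation}\label{a}
a:=\inf_{t>0}\frac{\ln\psi(t)-t\ln t}{t},\qquad\psi(t):=\E e^{tY},
\end{equation}
and that the quotient in \eqref{a} equals $a+O(t^{-1/5})$ as $t\to\infty$. The proof also recovers \eqref{bc}.
\end{remark}

\section{Preliminaries}\label{Sprel}

We write $C$ and $c$ for positive constants that may change from line to line. Let $p_k(x):=\P(S_k=x)$ and $g_n(x):=\sum_{k=0}^np_k(x)$. The local limit theorem \cite[Section 7]{Spitzer} gives $p_k(x)\le C/(1+k)$ and $p_k(0)+p_{k+1}(0)\sim2/(\kappa k)$. If $S_k=x$, then one half of the walk moves at least $|x|/2$. Chebyshev's inequality for that half and the uniform bound for the other half yield
\begin{equation}\label{pk}
p_k(x)\le\frac{C}{1+k+|x|^2}.
\end{equation}
Moreover,
\begin{equation}\label{G}
|G_j-G_k|\le C\Bigl|\ln\frac{j+1}{k+1}\Bigr|,\qquad
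\kappa(G_M-G_m)\to\ln T\quad\text{if }m\to\infty,\ M/m\to T>0.
\end{equation}

We treat the two functionals together:
\[
\text{case R: }F_n:=R_n,\ w_n:=G_n;\qquad\text{case B: }F_n:=-B_n,\ w_n:=1.
\]
Put $\bar F_n:=F_n-\E F_n$, $\rho_n:=\E F_n/n$ and $\sigma_n:=n/w_n^2$. Then \eqref{clt} says that $\kappa\bar F_n/\sigma_n\dto Y$ in both cases.

A \emph{piece} is the part of the walk in a time interval $(j,k]$. Its length is $k-j$, and its displacement is $S_k-S_j$. For a piece $\omega$, let $\nu_\omega(x)$ be the indicator that $\omega$ visits $x$ in case R, and the number of visits to $x$ in case B. Write $\ip{\nu,h}:=\sum_x\nu(x)h(x)$. If the first $n$ steps are cut into pieces $\omega_i$, then
\begin{equation}\label{split}
\sum_iF(\omega_i)-\sum_{i<j}\ip{\nu_{\omega_i},\nu_{\omega_j}}\le F_n\le\sum_iF(\omega_i).
\end{equation}
For two pieces, the left inequality is an equality.

The next two lemmas are standard, and we include short proofs.

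\begin{lemma}\label{Lmean}
As $m\to\infty$,
\begin{equation}\label{rho}
\rho_m=\frac1{G_m}+\frac{1+o(1)}{\kappa G_m^2}\ \text{ in case R},\qquad
\rho_m=1-G_m+\frac{1+o(1)}\kappa\ \text{ in case B}.
\end{equation}
Hence, in both cases, $\kappa w_m^2(\rho_M-\rho_m)\to-\ln T$ if $M/m\to T>0$.
\end{lemma}

\begin{proof}
By \eqref{G} and dominated convergence,
\begin{equation}\label{av}
\frac1m\sum_{j<m}(G_m-G_j)\to\frac1\kappa,\qquad
\frac{G_m^2}m\sum_{j<m}\Bigl(\frac1{G_j}-\frac1{G_m}\Bigr)\to\frac1\kappa.
\end{equation}
(In the second sum the terms with $j\le\sqrt m$ are negligible.) Case B follows, since $\E B_m=\sum_{j<m}(G_j-1)$.

In case R we have $\E R_m=\sum_{j<m}e_j$, where $e_j$ is the probability of no return to $0$ in $j$ steps. The last exit decomposition $\sum_{k\le n}p_k(0)e_{n-k}=1$ gives $e_n\le1/G_n$ and, after summation, $\sum_{j\le n}e_jG_{n-j}=n+1$. Thus, by symmetry and \eqref{G},
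\[
\sum_{j=0}^n\Bigl(\frac1{G_j}-e_j\Bigr)G_{n-j}
=\frac12\sum_{j=0}^n\frac{(G_j-G_{n-j})^2}{G_jG_{n-j}}=O\Bigl(\frac n{\ln^2n}\Bigr).
\]
The terms on the left are nonnegative. Taking $n=2m$, we find $\sum_{j<m}(1/G_j-e_j)=O(m/\ln^3m)$, and \eqref{av} gives \eqref{rho}. The last assertion follows from \eqref{rho} and \eqref{G}.
\end{proof}

Let $\nu_n$ be defined as $\nu_\omega$, but using the times $0,\dots,n$. Suppose that a piece $\omega$ of length at most $n$ is viewed from its starting point, or backwards from its end point. By symmetry, $\nu_\omega$ is then dominated by a copy of $\nu_n$.

\begin{lemma}\label{Lnu}
\textup{(i)} $\E\nu_n(x)\le g_{2n}(x)/w_n$, and $\sum_xg_{2n}(x)^2\le Cn$.

\textup{(ii)} If $\nu_n'$ is an independent copy of $\nu_n$, then $\E\ip{\nu_n,\nu_n'}^2\le C\sigma_n^2$.

\textup{(iii)} If $h\ge0$ and $\sum_yg_{2n}(y-x)h(y)\le\eta w_n$ for all $x$, then
\[
\E\exp\bigl(\ip{\nu_{kn},h}/(2\eta)\bigr)\le2^k,\qquad k\ge1.
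\]
\end{lemma}

\begin{proof}
Write $g:=g_{2n}$. A walk that hits $x$ by time $n$ makes on average at least $G_n$ visits to $x$ by time $2n$. This gives the first bound in (i) in case R, and in case B it is trivial. Furthermore, $\sum_xg(x)^2=\sum_{k,l\le2n}p_{k+l}(0)\le Cn$.

Now start the walk at any point $y_0$. Order the hitting times (case R) or the visits (case B), and use the strong Markov property. This yields
\begin{equation}\label{kac}
\E\prod_{i=1}^q\nu_n(y_i)\le w_n^{-q}\sum_\tau\prod_{i=1}^qg\bigl(y_{\tau(i)}-y_{\tau(i-1)}\bigr),
\end{equation}
where $\tau$ runs over the permutations of $1,\dots,q$, and $\tau(0):=0$. With $q=2$ we obtain
\[
\E\ip{\nu_n,\nu_n'}^2\le w_n^{-4}\sum_{x,y}\bigl(g(x)+g(y)\bigr)^2g(x-y)^2\le Cn^2w_n^{-4},
\]
which is (ii). In (iii), \eqref{kac} gives $\E\ip{\nu_n,h}^q\le q!\,\eta^q$. This proves the case $k=1$ for every starting point (Khas'minskii's argument), and the Markov property at the multiples of $n$ gives the general case.
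\end{proof}

\section{Exponential moments}\label{Sexp}

Uniform exponential moments of this type are known from \cite{BCR2,BCR}. An induction on $n$, in the first-failure form of \cite{Janson} and with a quadratic trial bound as in \cite{FJ}, gives them quickly.

\begin{lemma}\label{Lexp}
There is a constant $C_0$ such that, for all $n\ge1$ and $u\ge0$,
\begin{equation}\label{subg}
\E e^{u\bar F_n}\le\exp\bigl(C_0u^2\sigma_n^2\bigr).
\end{equation}
In particular, $\Var F_n\le2C_0\sigma_n^2$.
\end{lemma}

\begin{proof}
Put $n':=\floor{n/2}$ and $n'':=n-n'$. Choose $n_0\ge1$ such that $\sigma_{n'},\sigma_{n''}\le0.55\,\sigma_n$ for $n>n_0$. Each $F_n$ is bounded, so by Hoeffding's lemma \eqref{subg} holds for $n\le n_0$ when $C_0$ is large.

Suppose that \eqref{subg} is false, and take the smallest $n$ for which it fails for some $u$. Then $n>n_0$. By \eqref{split},
\[
\bar F_n=\bar F_{n'}+\bar F''_{n''}-(V-\E V),
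\]
where the first two terms are independent and $V\ge0$. Lemma~\ref{Lnu}(ii) gives $\E V^2\le C\sigma_n^2$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
\[
\E e^{-v(V-\E V)}\le\exp\bigl(v^2\E V^2/2\bigr),\qquad v\ge0.
\]
We apply H\"older's inequality with exponents $3/2$ and $3$, and use \eqref{subg} for $n'$ and $n''$. This gives
\[
\ln\E e^{u\bar F_n}\le\tfrac32C_0u^2(\sigma_{n'}^2+\sigma_{n''}^2)+\tfrac32u^2\E V^2\le(0.91C_0+C)u^2\sigma_n^2,
\]
where $C$ does not depend on $C_0$. For large $C_0$ this contradicts the choice of $n$. The variance bound follows by letting $u\downarrow0$.
\end{proof}

From now on we measure $F_n$ in the units that belong to the time scale $m$:
\begin{equation}\label{X}
\lambda:=\kappa w_m^2/m,\qquad X_n:=\lambda(F_n-n\rho_m).
\end{equation}
We define $X(\omega)$ for a piece $\omega$ in the same way. The centring is linear in the length, so \eqref{split} holds for $X$, with the overlaps multiplied by $\lambda$.

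Let $m\to\infty$ and $M/m\to T>0$. By \eqref{clt} and Lemma~\ref{Lmean}, $X_M\dto TY-T\ln T$. Lemma~\ref{Lexp} gives uniform integrability. Hence $\psi(t)<\infty$ for $t\ge0$, and for every $s>0$,
\begin{equation}\label{Phi}
\ln\E e^{sX_M}\to\Phi_s(T):=\ln\psi(sT)-sT\ln T.
\end{equation}
Cutting into $k$ nearly equal pieces shows that $\Phi_s(T)\le k\Phi_s(T/k)$. With $k=\ceil T$ we find, for a constant $C$ depending on $s$,
\begin{equation}\label{Phile}
\Phi_s(T)\le CT,\qquad T\ge1.
\end{equation}

\section{Generating function, lower bound}\label{Slower}

In this section and the next, $s>0$ is fixed. Limits are taken along any sequence with $m\to\infty$ and $n/m\to\infty$.

\begin{lemma}\label{Llower}
There is a constant $C$, depending only on the walk and on $s$, such that for all $T\ge1$, $0<\eps\le\frac12$ and integers $K\ge1$,
\begin{equation}\label{lower}
\liminf\frac mn\ln\E e^{sX_n}\ge
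\frac{\Phi_s(T)-C\bigl(K+\sqrt\eps\,(T+|\Phi_s(T)|)+T^2/(\eps K^2)\bigr)}{T+(2K+1)\eps}.
\end{equation}
\end{lemma}

We shall join optimally tilted pieces of length $Tm$ by connectors. A connector moves fast, so that it has little overlap with its neighbours. It also ends at a widely spread point, so that the long pieces rarely meet each other.

\begin{proof}
The constants below do not depend on $T$, $\eps$ or $K$, but $m$ and $n/m$ are assumed large in terms of these. Put
\[
M:=\floor{Tm},\qquad m':=\floor{\eps m},\qquad r:=\sqrt{m'}.
\]
Let $H(Q)$ denote the relative entropy of a law $Q$ of a piece with respect to its law under $\P$. We use several times the inequality
\begin{equation}\label{ent}
\E_QW\le H(Q)+\ln\E e^W.
\end{equation}

\emph{Step 1: long pieces.}
Let $\mathcal A$ be the event that the first coordinate of $S_M$ is nonnegative. A long piece has length $M$ and the law
\[
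dQ:=z^{-1}e^{sX_M}\mathbf 1_{\mathcal A}\,d\P,\qquad z:=\E\bigl(e^{sX_M}\mathbf 1_{\mathcal A}\bigr).
\]
By symmetry, $\frac12\E e^{sX_M}\le z\le\E e^{sX_M}$. Thus \eqref{Phi} gives
\begin{equation}\label{long}
s\E_QX_M-H(Q)=\ln z,\qquad|\ln z-\Phi_s(T)|\le1.
\end{equation}
Take $W=2sX_M$ in \eqref{ent}. Together with \eqref{long} and \eqref{Phile}, this yields
\begin{equation}\label{HQ}
H(Q)\le\ln\E e^{2sX_M}-2\ln z\le C\bigl(T+|\Phi_s(T)|\bigr).
\end{equation}
In particular, $\E_QX_M$ stays bounded as $m\to\infty$. In case R it follows that $\E_QR_M=M\rho_m+O(1/\lambda)\le CM/G_m$. In case B the total mass of $\nu_\omega$ is $M$. So in both cases a long piece satisfies
\begin{equation}\label{mass}
\E_Q\ip{\nu_\omega,1}\le CTm/w_m.
\end{equation}

\emph{Step 2: short pieces and connectors.}
Let $v_0:=(10,0)$, $v_1:=(20,0)$ and $v_2:=(10,10)$. A short piece of type $i$ is a walk of some length $l\in[m',2m']$, conditioned on $|S_l-rv_i|\le r$. By the central limit theorem, this event has probability at least $c$. Hence the law of a short piece has density at most $C$. Its displacement has first coordinate at least $9r$ and norm at most $21r$.

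Since $l\le m$, Lemmas~\ref{Lmean} and~\ref{Lexp} give $\E X_l\ge-1$ and $\Var X_l\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{short}
\text{the mean of $X(\omega)$ for a short piece is at least }-C.
\end{equation}

A connector consists of $2K+1$ short pieces. Choose $J_1$ and $J_2$ independently and uniformly in $\{1,\dots,K\}$. The first piece has type $0$. Of the next $K$ pieces, the first $J_1$ have type $1$ and the others type $0$. Of the last $K$ pieces, the first $J_2$ have type $2$ and the others type $0$. Given $(J_1,J_2)$, the pieces are independent. The law of a connector has density at most $C^{2K+1}$, and thus entropy at most $CK$.

We claim that the displacement $D$ of a connector satisfies
\begin{equation}\label{spread}
\sup_x\tP(D=x)\le\frac{C}{K^2m'},
\end{equation}
where $\tP$ denotes probability for the construction. To see this, sample in advance, for each of the last $2K$ positions, a displacement of each of the two possible types. Let $D(J)$ be the total displacement of these $2K$ pieces when the choice is $J=(J_1,J_2)$. If $\Delta:=J-J'\ne0$, then
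\[
|D(J)-D(J')-10r\Delta|\le2r(|\Delta_1|+|\Delta_2|),
\]
and so $|D(J)-D(J')|\ge7r$. Thus any given disc of radius $r$ contains $D(J)$ for at most one of the $K^2$ values of $J$. The displacement of the first piece is independent of all this. It lies in a fixed disc of radius $r$, and by \eqref{pk} its point probabilities are at most $C/m'$. This proves \eqref{spread}.

\emph{Step 3: the whole path.}
Let $N:=\floor{n/(M+(2K+1)m')}$. Under $\tP$, the path consists of $N$ long pieces, each followed by a connector, all with independent increments. Since $N\to\infty$, we can fix the lengths of the short pieces in $[m',2m']$ so that the total length is exactly $n$. By \eqref{ent}, \eqref{split}, \eqref{long} and \eqref{short},
\begin{equation}\label{jensen}
\ln\E e^{sX_n}\ge N\bigl(\Phi_s(T)-CK\bigr)-s\lambda\,\tE\sum_{i<j}\ip{\nu_{\omega_i},\nu_{\omega_j}},
\end{equation}
where $\omega_i$ runs over all the long and short pieces. It remains to bound the overlaps.

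\emph{Step 4: overlaps that involve a short piece.}
Condition on all the variables $J$, so that the pieces become independent. Fix a piece $\omega$, long or short, and place the origin at its end point. Let $h(y)$ be the mean of $\sum_{\omega'}\nu_{\omega'}(y)$, summed over the short pieces $\omega'$ after $\omega$. The mean overlap of $\omega$ with these pieces is the mean of $\ip{\nu_\omega,h}$.

Let $z_1,z_2,\dots$ be the starting points of these pieces. Their first coordinates increase by at least $9r$ each time, because no long piece has a displacement with negative first coordinate. The increments of a short piece are independent of its starting point and have bounded density. Hence Lemma~\ref{Lnu}(i) gives
\[
h(y)\le\frac C{w_m}\tE\sum_jg_{4m'}(y-z_j).
\]
By \eqref{pk} and the separation of the $z_j$, we have for all $x$ and $q\ge0$
\[
\sum_jp_q(x-z_j)\le\frac C{1+q}+\frac C{r\sqrt{1+q}}.
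\]
Consequently,
\begin{align*}
\frac\lambda{w_m}\sum_yg_{2m}(y-x)h(y)
&\le\frac Cm\sum_{k\le2m}\sum_{l\le4m'}\Bigl(\frac1{\sqrt{(1+k)(1+l)}}+\frac1{r\sqrt{1+k}}\Bigr)\\
&\le\frac Cm\sqrt{mm'}\le C\sqrt\eps=:\eta.
\end{align*}
We may therefore apply Lemma~\ref{Lnu}(iii) to the function $\lambda h$ and the reversed piece $\omega$, on the time scale $m$. We then use \eqref{ent} with $W=\lambda\ip{\nu_\omega,h}/(2\eta)$. The mean of $\lambda\ip{\nu_\omega,h}$ is thus at most $2\eta(H(Q)+\ceil T\ln2)$ if $\omega$ is long, and at most $C\eta$ if $\omega$ is short.

The short pieces before $\omega$ are handled in the same way, with time reversed: we place the origin at the starting point of $\omega$ and view each earlier piece from its end point. By \eqref{HQ}, all pairs containing a short piece contribute at most
\begin{equation}\label{ov1}
CN\bigl(K+\sqrt\eps\,(T+|\Phi_s(T)|)\bigr)
\end{equation}
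to the last term of \eqref{jensen}.

\emph{Step 5: overlaps of two long pieces.}
For $i<j$, let $D_{ij}$ be the vector from the end of the $i$th long piece to the start of the $j$th. It is independent of the increments of both pieces. By \eqref{mass}, the mean overlap of the $i$th long piece with all later long pieces is at most
\begin{equation}\label{ll}
\Bigl(\frac{CTm}{w_m}\Bigr)^2\sup_x\sum_{j>i}\tP(D_{ij}=x).
\end{equation}
Write $D_{ij}=D+D'_j$, where $D$ is the displacement of the $i$th connector. Then $D$ is independent of $(D'_j)_{j>i}$, and $|D|\le21r(2K+1)$. The first coordinates of the $D_j'$ increase by at least $9r(2K+1)$ each time. Hence, given $(D_j')$ and $x$, at most five values of $j$ allow $D_{ij}=x$. By \eqref{spread}, the supremum in \eqref{ll} is at most $C/(K^2m')$. So the pairs of long pieces contribute at most
\begin{equation}\label{ov2}
CN\lambda\frac{T^2m^2}{w_m^2K^2m'}\le CN\frac{T^2}{\eps K^2}.
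\end{equation}

Finally, we insert \eqref{ov1} and \eqref{ov2} in \eqref{jensen}. Since $Nm/n\to1/(T+(2K+1)\eps)$, this proves \eqref{lower}.
\end{proof}

\section{Generating function, upper bound}\label{Supper}

The upper bound follows by discarding the overlaps, and it matches Lemma~\ref{Llower}.

\begin{lemma}\label{Llimit}
The number $a$ in \eqref{a} is finite, and for every $s>0$,
\begin{equation}\label{limit}
\frac mn\ln\E e^{sX_n}\to\Lambda(s):=s\ln s+as.
\end{equation}
Furthermore,
\begin{equation}\label{psi}
0\le\ln\psi(t)-t\ln t-at\le Ct^{4/5},\qquad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$, and cut the walk into $\floor{n/(Tm)}$ pieces whose lengths differ by at most $1$. These lengths are asymptotic to $Tm$. By the right inequality in \eqref{split}, independence and \eqref{Phi},
\[
\limsup\frac mn\ln\E e^{sX_n}\le\frac{\Phi_s(T)}T
=s\ln s+s\,\frac{\ln\psi(sT)-sT\ln(sT)}{sT}.
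\]
Taking the infimum over $T$, we obtain
\begin{equation}\label{upper}
\limsup\frac mn\ln\E e^{sX_n}\le\inf_{T>0}\frac{\Phi_s(T)}T=\Lambda(s).
\end{equation}
Lemma~\ref{Llower} with $T=K=1$ and $\eps=\frac12$ shows that the left side is not $-\infty$. Thus $a$ is finite. Together with \eqref{Phile}, this gives $|\Phi_s(T)|\le CT$ for $T\ge1$.

Now use Lemma~\ref{Llower} with $\eps=\frac12T^{-2/5}$ and $K=\ceil{T^{4/5}}$. Each of the three error terms in the numerator of \eqref{lower} is $O(T^{4/5})$, and the denominator is $T+O(T^{2/5})$. Hence, for $T\ge1$,
\begin{equation}\label{match}
\liminf\frac mn\ln\E e^{sX_n}\ge\frac{\Phi_s(T)}T-CT^{-1/5}\ge\Lambda(s)-CT^{-1/5}.
\end{equation}
Letting $T\to\infty$ gives \eqref{limit}. The left inequality in \eqref{psi} is the definition of $a$. The right one follows from \eqref{upper} and the first inequality in \eqref{match}, with $s=1$ and $T=t$.
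\end{proof}

\section{The tails}\label{Stails}

We use the following case of the G\"artner--Ellis theorem.

\begin{lemma}\label{LGE}
Let $Z_b$ be random variables, indexed by a sequence $b\to\infty$, such that $b^{-1}\ln\E e^{sbZ_b}\to\Lambda(s)$ for every $s>0$. If $y_b\to y\in\mathbb R$, then
\[
b^{-1}\ln\P(Z_b\ge y_b)\to-e^{y-a-1}.
\]
\end{lemma}

\begin{proof}
Let $s:=e^{y-a-1}$, so that $\Lambda'(s)=y$ and $\Lambda(s)-sy=-s$. Markov's inequality gives the upper bound.

For the lower bound, take $s'>s$ and tilt the law by $e^{s'bZ_b}$. Since $\Lambda$ is differentiable at $s'$, Markov's inequality on both sides shows that $Z_b\to\Lambda'(s')>y$ in probability under the tilted law. Hence the lower limit is at least $\Lambda(s')-s'\Lambda'(s')=-s'$. Let $s'\downarrow s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{psi}, Lemma~\ref{LGE} applies to $Z_b=Y-\ln b$. With $y=0$ it gives \eqref{bc}, and shows that $L=e^{-a-1}$.

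By \eqref{limit}, the lemma also applies with $b=n/m$ and $Z_b=X_n/b=\kappa w_m^2(F_n/n-\rho_m)$. Thus, whenever $y_n\to y$,
\begin{equation}\label{tail}
\ln\P\Bigl(\frac{F_n}n\ge\rho_m+\frac{y_n}{\kappa w_m^2}\Bigr)\sim-Le^y\,\frac nm.
\end{equation}
By \eqref{rho}, the events in \eqref{mainR} and \eqref{mainB} have this form with $y_n\to-1$. This remains so when $G_m$ is replaced by $G_m+o(1)$, which proves (i).

For (ii), let $m:=\floor{n/b_n}$. By \eqref{G}, $(G_n-G_m)^2=O(\ln^2b_n)=o(G_m)$. Hence \eqref{rho} gives
\[
\rho_m-\rho_n=\frac{G_n-G_m}{G_nG_m}+o(G_m^{-2})=\frac{G_n-G_m}{G_n^2}+o(G_m^{-2}).
\]
So the event in \eqref{bcr} has the form in \eqref{tail} with $y_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
(i) Take $m:=\floor{e^{\pi/\theta-\gamma}/8}$. Then $1/\theta=G_m+o(1)$ by \eqref{watson}, and \eqref{mainR} applies.

(ii) Given a sequence $\theta\to0$, choose $n=n(\theta)$ so large that $ne^{-\pi/\theta}\to\infty$ and $-n^{-1}\ln\P(R_n\ge\theta n)=I(\theta)+o(e^{-\pi/\theta})$. Then use (i).

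(iii) The limit $f(\beta)$ exists by \eqref{split}. Use \eqref{limit} in case B with $s=1$, letting $n$ grow sufficiently fast with $m$. By \eqref{rho} and \eqref{watson},
\[
mf(\pi/m)=\pi\rho_m+a+o(1)=\pi-\ln(8m)-\gamma+1+a+o(1).
\]
Since $1+a=-\ln L$, this is the claim for $\beta=\pi/m$. The general case follows because $f$ is monotone.

(iv) Let $Y_n:=\bar R_n\ln^2n/(\pi n)$. Fix $x\in\mathbb R$ and put $p:=Le^x$. Apply \eqref{tail} as in the proof of Theorem~\ref{T1}(ii), with $b_n=e^x\ln\ln n$. By \eqref{watson},
\begin{equation}\label{lil}
\P\bigl(Y_n\ge\ln\ln\ln n+x+o(1)\bigr)=(\ln n)^{-p+o(1)}.
\end{equation}

Suppose first that $p<1$, and let $n_j:=\floor{\exp(j\ln^2j)}$. The ranges of the pieces $(n_{j-1},n_j]$ are independent, and they differ from $R_{n_j}$ by at most $n_{j-1}=o(\sigma_{n_j})$. The corresponding probabilities in \eqref{lil} are $j^{-p+o(1)}$. By the second Borel--Cantelli lemma, the upper limit in (iv) is almost surely at least $x$.

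Suppose next that $p>1$. Choose $\delta>0$ with $(1-\delta)p>1$, and let $n_j:=\floor{\exp(j^{1-\delta})}$. By \eqref{lil} and the first Borel--Cantelli lemma, almost surely $Y_{n_j}<\ln\ln\ln n_j+x$ for all large $j$. It remains to show that
\begin{equation}\label{interp}
\max_{0\le k\le n_{j+1}-n_j}\bigl(\bar R_{n_j+k}-\bar R_{n_j}\bigr)=o(\sigma_{n_j})\qquad\text{almost surely}.
\end{equation}
Here $k=O(j^{-\delta}n_j)$. Since $\bar R_n$ changes by at most $1$ in each step, it suffices to consider the $O(j^3)$ positive multiples $k$ of $\floor{n_j/\ln^3n_j}$ in this range.

By \eqref{split}, $\bar R_{n_j+k}-\bar R_{n_j}\le\bar R'_k+\E V$, where $R_k'$ is the range of the new piece and $V$ is its overlap with the past. Lemma~\ref{Lnu}(i) and the Cauchy--Schwarz inequality give
\[
\E V\le\frac{C\sqrt{n_jk}}{G_{n_j}G_k}=o(\sigma_{n_j}).
\]
Moreover, $\sigma_k\le Cj^{-\delta}\sigma_{n_j}$. So Lemma~\ref{Lexp} gives
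\[
\P\bigl(\bar R'_k\ge\eta\sigma_{n_j}\bigr)\le\exp\bigl(-c\eta^2j^{2\delta}\bigr)
\]
for every $\eta>0$. This is summable over the chosen $k$ and over $j$, which proves \eqref{interp}. Hence the upper limit in (iv) is almost surely at most $x$. Letting $x\to-\ln L$ from both sides completes the proof.
\end{proof}

\end{document}
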